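\documentclass{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

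\title[]{Models for homotopy categories\\ and triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which small triangulated categories come from stable simplicial
model categories, and more generally which small categories are homotopy
categories of finitely cocomplete homotopy theories. The criterion refers only
to commutative diagrams in the given category. We use it to show that a single
first-order axiom, added to Verdier's, forces a countable triangulated category
to have a model. The countable triangulated categories with models are exactly
the countable full triangulated subcategories of those satisfying this axiom.
We also obtain a complete list of axioms for triangulated categories with
finite morphism sets, and a Morita theorem in which no model is assumed.
\end{abstract}

\maketitle

\section{Introduction}

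In~\cite{RSS} Rezk, Schwede and Shipley showed that a left proper, cofibrantly
generated model category satisfying one further axiom can be replaced by a
simplicial one. Dugger~\cite{Du} did the same under other hypotheses, and Dwyer
and Kan~\cite{DK} had earlier found mapping spaces in every model category. In
this work higher order structure is deduced from axioms which do not mention
it. The work begins, however, with a model category. There is an older question
which begins with the homotopy category: what properties of an ordinary
category, or of a triangulated category, guarantee that the higher order
structure exists? Verdier's axioms are not enough, by the examples of Muro,
Schwede and Strickland~\cite{MSS} and of Rizzardo and Van den Bergh~\cite{RV}.

Say that a small category \emph{has a model} if it is equivalent to a full
subcategory, closed under finite homotopy colimits, of the homotopy category of
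a simplicial model category. For a triangulated category we require the model
category to be stable and the equivalence to be exact. The following answer to
the question is part of Theorem~\ref{thm-main}.

\begin{theorem}\label{intro-1}
A small category, or a small triangulated category, has a model if and only if
it satisfies Attaching Axiom~\ref{ax-attach}.
\end{theorem}

For a triangulated category $\T$, the axiom concerns ordinary functors from
lattices of finite subcomplexes to $\T$ which take unions to Mayer--Vietoris
triangles. It asks for a supply of such functors to which cells can be
attached. It mentions no homotopies and no categories of coherent diagrams, and
it makes no uniqueness assertion.

For countable categories there is a much simpler answer, proved as
Theorem~\ref{thm-orth}.

\begin{theorem}\label{intro-2}
A countable triangulated category has a model if and only if it is a full
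triangulated subcategory of a triangulated category with the following
property: for all objects $X$ and $Y$ there is an exact triangle
\[
A\to X\to U\to \Sigma A
\qquad\text{with}\qquad \Hom(Y,A)=0=\Hom(U,Y).
\]
\end{theorem}

\noindent The larger category is only assumed to satisfy Verdier's axioms. So
this one self-dual, first-order condition produces composable mapping spectra
and homotopy colimits, with all of their coherence.

When the morphism sets are finite, no larger category and no countability
hypothesis are needed. The next statement is Theorem~\ref{thm-finite}.

\begin{theorem}\label{intro-3}
There is an explicit sequence of first-order axioms such that a small
triangulated category with finite morphism sets has a model if and only if it
satisfies all of them.
\end{theorem}

The original use of~\cite{RSS} was the theorem of Schwede and Shipley~\cite{SS}
that a stable model category with a compact generator is a category of modules
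over a ring spectrum. For suitable generators we can drop the model category
from the hypotheses. The following is a case of Theorem~\ref{thm-morita}.

\begin{theorem}\label{intro-4}
Let $\U$ be a triangulated category with coproducts and a compact generator
$P$. Suppose that the graded endomorphism ring of $P$ is countable, vanishes in
negative degrees, and contains an infinite regular sequence of central
elements of positive degree, as do $\pi_*MU$ and $\pi_*BP$. Then the compact
objects of $\U$ form a triangulated category equivalent to that of the perfect
modules over a ring spectrum.
\end{theorem}

Many strengthenings of Verdier's axioms have been proposed. They include higher
octahedra~\cite[1.1.13--14]{BBD}, \cite{Ku}, \cite{Ma}, filtered
categories~\cite{Be}, towers~\cite{Ke}, and derivators~\cite{He},
\cite{Fr}, \cite{Gro}. Each records some of the structure which a model
provides. Less is known in the converse direction. Kaledin~\cite{Ka} represents
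suitable systems of diagram categories, indexed by all small posets, by
complete Segal spaces. Muro develops an obstruction theory in~\cite{Mu2}, and
in~\cite{Mu1} he settles existence for linear categories with finitely many
indecomposables over a perfect field. We know of no earlier criterion for
general triangulated categories which is internal to the category.
Theorem~\ref{intro-2} also shows that a countable triangulated category has a
model if it is the base of a derivator on finite posets, or if it admits an
infinite sequence of filtered enhancements; see Section~\ref{sec-examples}.
Uniqueness of models is a different problem, for which see~\cite{Sch}
and~\cite{CNS}, and we do not consider it. We do not know whether countability
can be removed from Theorem~\ref{intro-2}.

The model in Theorem~\ref{intro-1} is the localization of a lattice. We compute
its mapping spaces as homotopy fibers of maps between nerves of weak
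equivalences, following the calculi of fractions in~\cite{DK}, \cite{We}
and~\cite[Ch.~7]{Ci}. A lattice has no cylinder functor, and a general position
argument takes its place. For Theorem~\ref{intro-2} we resolve a given diagram
by one which consists of the truncations of a single object. Such truncations
are functorial in any triangulated category, as in~\cite[1.3]{BBD}, and they
satisfy Mayer--Vietoris, as do the idempotent functors of Rickard~\cite{Ri}.

{\em Organization:}
Section~\ref{sec-cells} introduces cell diagrams. Section~\ref{sec-results}
states the two axioms and the main theorems, and reduces the theorems to two
propositions. Section~\ref{sec-examples} treats derivators, filtered
categories, and categories with finite morphism sets. Section~\ref{sec-compact}
contains the application to compactly generated categories. The two
propositions are proved in Sections~\ref{sec-rigid} and~\ref{sec-model}, which
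do not depend on Sections~\ref{sec-examples} and~\ref{sec-compact}.

\section{Cell diagrams in a category $\cH$}\label{sec-cells}

Here we fix conventions, define cell diagrams, and describe the ones which come
from a model.

A category is \emph{countable} if it has countably many isomorphism classes of
objects and countable morphism sets. Triangulated subcategories are full and
closed under isomorphism. In a triangulated category, a \emph{homotopy pushout}
of maps $i_1\colon X_0\to X_1$ and $i_2\colon X_0\to X_2$ is the object $X$ in
an exact triangle
\begin{equation}\label{eq-MV}
X_0\xrightarrow{(i_1,-i_2)}X_1\oplus X_2\longrightarrow X
\xrightarrow{\ \delta\ }\Sigma X_0 .
\end{equation}
The resulting square is a weak pushout, and parallel sides of it have
isomorphic cones~\cite[1.4.4]{Ne}. For classes of objects $\mathcal X$ and
$\mathcal Y$, we write $\mathcal X*\mathcal Y$ for the class of objects $Z$
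in exact triangles $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and
$Y\in\mathcal Y$. This operation is associative~\cite[1.3.10]{BBD}. As usual,
TR3 is the axiom that a commutative square extends to a morphism of triangles.

It is convenient to describe models by $\infty$-categories.

\begin{definition}
A \emph{model} of a small category $\cH$ is an $\infty$-category $\C$ with
finite colimits together with an equivalence $h\C\simeq\cH$. A \emph{model} of
a small triangulated category $\T$ is a stable $\infty$-category $\C$ together
with an exact equivalence $h\C\simeq\T$.
\end{definition}

This agrees with the introduction. Indeed, the embedding $\C\to\Ind(\C)$
preserves finite colimits, and $\Ind(\C)$ is presented by a combinatorial
simplicial model category~\cite[5.3.5.14, 5.5.1.1, A.3.7.6]{HTT}, which is
stable if $\C$ is. Conversely, the $\infty$-category underlying any model
category has finite colimits, given by homotopy colimits~\cite[7.5]{Ci}.

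Let $J$ be a poset in which every element has finitely many predecessors. We
call its elements \emph{cells}. A \emph{subcomplex} is a finite, downward
closed subset of $J$, and $\Sub(J)$ is the lattice of subcomplexes. For a cell
$e$ put $\partial e=\{d\mid d<e\}$ and $\bar e=\partial e\cup\{e\}$.

\begin{definition}\label{def-cell}
A \emph{cell diagram} on $J$ in a category $\cH$ is a functor
$M\colon\Sub(J)\to\cH$ with the following properties.
\begin{enumerate}
\item $M(\emptyset)$ is initial, and $M$ takes disjoint unions to coproducts.
\item $M(A\cup B)$ is a weak pushout of $M(A)\leftarrow M(A\cap B)\to M(B)$.
\item If $M(A\cap B)\to M(A)$ is an isomorphism, so is $M(B)\to M(A\cup B)$.
\end{enumerate}
An \emph{exact cell diagram} in a triangulated category is a functor $M$ with
$M(\emptyset)=0$, together with maps $\delta$, natural in the pair $(A,B)$,
such that the triangles
\[
M(A\cap B)\to M(A)\oplus M(B)\to M(A\cup B)\xrightarrow{\ \delta\ }
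\Sigma M(A\cap B)
\]
are exact, with signs as in~\eqref{eq-MV}. A \emph{morphism} of exact cell
diagrams is a natural transformation which commutes with $\delta$. A cell
diagram is \emph{finite} if $J$ is.
\end{definition}

An exact cell diagram satisfies (1)--(3). In a triangulated category, ``cell
diagram'' will always mean ``exact cell diagram''.

\begin{definition}
An \emph{attaching datum} for $M$ is a subcomplex $B$ together with a map
$f\colon M(B)\to Y$. A cell $e$ \emph{realizes} $(B,f)$ if $\partial e=B$ and
$M(\partial e)\to M(\bar e)$ is isomorphic to $f$ under $M(B)$. The diagram
$M$ is \emph{saturated} if every attaching datum is realized by infinitely many
cells.

Given a family $(B_i,f_i)$ of attaching data, enlarge $J$ by new maximal cells
$e_i$ with $\partial e_i=B_i$. A cell diagram on the larger poset is
\emph{obtained from $M$ by attaching} this family if it restricts to $M$ and
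each $e_i$ realizes $(B_i,f_i)$.
\end{definition}

Suppose that $M'$ is obtained from an exact cell diagram $M$ by attaching one
datum $(B,f)$. Then each new object $M'(A\cup\{e\})$ is a homotopy pushout of
$M(A)\leftarrow M(B)\to Y$. So it is determined up to isomorphism, and it lies
in any triangulated subcategory containing $Y$ and the values of $M$.

In a pointed $\infty$-category with finite colimits, a span
$X_1\leftarrow X_0\to X_2$ maps naturally to $0\leftarrow X_0\to0$. This gives
a natural map $\delta^{\C}$ from its pushout to the suspension of $X_0$. We
orient the suspension so that $\delta^\C$ is the usual boundary map when
$X_2=0$. In the stable case, \eqref{eq-MV} is then exact with
$\delta=\delta^\C$.

\begin{proposition}\label{prop-necessary}
Let $\C$ be a model of $\cH$. Every functor $X\colon J\to\C$ gives a cell
diagram $A\mapsto\colim_AX$ in $\cH$, which is exact in the triangulated case.
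Any family of attaching data can be attached to such a diagram so that the
result is again of this form, up to isomorphism.
\end{proposition}

\begin{proof}
The nerve of $A\cup B$ is the union of the nerves of $A$ and $B$. So unions are
taken to pushouts in $\C$, which gives the first statement. The nerve of the
enlarged poset is obtained from that of $J$ by gluing on a cone over each
$B_i$. A representative of $f_i$ is a cocone under $X|_{B_i}$, and these
cocones extend $X$.
\end{proof}

\section{Statement of results}\label{sec-results}

Here we state the two axioms and the theorems which they lead to.

\begin{axiom}[Attaching Axiom]\label{ax-attach}
There is a nonempty class $\K$ of cell diagrams such that, for every $M$ in
$\K$ and every family of attaching data for $M$, some member of $\K$ is
obtained from $M$ by attaching this family.
\end{axiom}

\begin{theorem}\label{thm-main}
For a small category, or a small triangulated category, $\cH$ the following are
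equivalent.
\begin{enumerate}
\item $\cH$ has a model.
\item $\cH$ satisfies the Attaching Axiom.
\item There is a saturated cell diagram in $\cH$.
\end{enumerate}
If $\cH$ is countable, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item There is a nonempty class of finite cell diagrams within which any single
attaching datum can be attached.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop-necessary} shows that (1) implies (2) and (4). Given (2),
start with a member of $\K$, attach the family of all its attaching data, and
repeat this countably many times. Every subcomplex of the union lies in a finite
stage, so the union is a saturated cell diagram. Given (4), attach one datum at
a time. Each stage has countably many data up to isomorphism, so we can arrange
that every datum is attached infinitely often. Finally,
Proposition~\ref{prop-model} shows that (3) implies (1).
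\end{proof}

\begin{remark}
Applied in a larger universe, the theorem covers large categories. If a
compactly generated triangulated category has a model, then that model is
presentable~\cite[1.4.4.1, 1.4.4.2]{HA}. The category is then the whole
homotopy category of a combinatorial, simplicial, stable model category.
\end{remark}

Next we give a condition on a triangulated category $\Ss$ which produces a class
as in (4).

\begin{axiom}[Orthogonality Axiom]\label{ax-orth}
For all objects $X$ and $Y$ of $\Ss$ there is an exact triangle
$A\to X\to U\to\Sigma A$ with $\Ss(Y,A)=0$ and $\Ss(U,Y)=0$.
\end{axiom}

\begin{theorem}\label{thm-orth}
A countable triangulated category $\T$ has a model if and only if it is
equivalent to a triangulated subcategory of a triangulated category $\Ss$ which
satisfies the Orthogonality Axiom.
\end{theorem}

\begin{proof}
Let $\C_0$ be a model of $\T$. Put $\C_{n+1}=\Fun([1],\C_n)$ and embed $\C_n$ in
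$\C_{n+1}$ by the constant functor $c$. This functor is left adjoint to
evaluation at the source and right adjoint to evaluation at the target. So in
the cofiber sequence
\[
(0\to X)\longrightarrow cX\longrightarrow(X\to0)
\]
the first term receives no nonzero map from any $cY$, and the last term has no
nonzero map to any $cY$. Hence the union of the categories $h\C_n$ satisfies the
axiom.

Conversely, suppose $\T\subset\Ss$. In Section~\ref{sec-rigid} we define a
nonempty class of finite cell diagrams in $\Ss$, called admissible, and
Proposition~\ref{prop-admissible} shows that any single datum can be attached
within this class. The admissible diagrams with values in $\T$ therefore
satisfy condition (4) of Theorem~\ref{thm-main}.
\end{proof}

\section{Examples}\label{sec-examples}

In this section we apply the two theorems to some of the proposed refinements
of triangulated categories, and we prove Theorem~\ref{intro-3}.

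\subsection*{Derivators and filtered categories}
Passing to the union of a chain gives the following form of
Theorem~\ref{thm-orth}.

\begin{corollary}\label{cor-chain}
Let $\T_0\to\T_1\to\cdots$ be fully faithful exact functors, with $\T_0$
countable. Suppose that every $X$ in $\T_n$ lies in an exact triangle
$A\to X\to U\to\Sigma A$ of $\T_{n+1}$ with $\Hom(Y,A)=0=\Hom(U,Y)$ for all $Y$
in $\T_n$. Then $\T_0$ has a model.
\end{corollary}

Let $\mathbb D$ be a triangulated derivator on the finite posets, with countable
underlying category. The categories $\T_n=\mathbb D([1]^n)$ and the constant
diagram functors satisfy the hypothesis, by the triangle used in the proof of
Theorem~\ref{thm-orth}. So the underlying triangulated category of $\mathbb D$
has a model.

Next let $\mathcal F$ be a filtered category over $\T$ in the sense of
Beilinson~\cite[Appendix]{Be}, with filtration shift $s$ and natural map
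$\alpha\colon\mathrm{id}\to s$. For $X$ and $Y$ in $\T$ his axioms give
$\Hom(Y,s^{-1}X)=0$, and they say that $\alpha$ induces a bijection
$\Hom(X,Y)\to\Hom(s^{-1}X,Y)$. So the triangle on $s^{-1}X\to X$ is as in
Corollary~\ref{cor-chain}. Thus a countable $\T$ has a model if there is a
filtered category over it, a filtered category over that one, and so on. In view
of~\cite{MSS}, it follows that not every triangulated category has a filtered
category over it.

\subsection*{Finite morphism sets}
Call every finite cell diagram in $\T$ \emph{$0$-extendable}. Call it
\emph{$(n+1)$-extendable} if each of its attaching data can be attached so that
the result is $n$-extendable.

\begin{axiom}[Axiom $\mathrm E_n$]
The cell diagram on the empty poset is $n$-extendable.
\end{axiom}

This involves only posets with at most $n$ elements. It is therefore a
first-order sentence about the objects, maps and exact triangles of $\T$.

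\begin{theorem}\label{thm-finite}
A small triangulated category $\T$ with finite morphism sets has a model if and
only if it satisfies $\mathrm E_n$ for every $n$.
\end{theorem}

\begin{proof}
The axioms are necessary by Proposition~\ref{prop-necessary}. Suppose they
hold, and let $\K$ be the nonempty class of diagrams which are $n$-extendable
for all $n$. By induction, $(n+1)$-extendable diagrams are $n$-extendable. A
given datum can be attached to a finite diagram in only finitely many ways up to
isomorphism, because the new objects are determined and the morphism sets are
finite. So if we start in $\K$, one of these ways is $n$-extendable for
infinitely many $n$, and lies in $\K$. By Theorem~\ref{thm-main}, every
countable triangulated subcategory of $\T$ has a model.

For a finite set $i$ of objects let $\T_i$ be the triangulated subcategory which
it generates. This is countable, so it has a model $\C_i$. Choose an
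ultrafilter $\omega$ on the set of all $i$ which contains each of the sets
$\{i\mid X\in i\}$. Then $\C=\colim_{I\in\omega}\prod_{i\in I}\C_i$ is stable,
and $h\C$ is the ultraproduct of the triangulated categories $\T_i$. The
diagonal functor $\T\to h\C$ is exact. It is fully faithful, since a finite set
is its own ultrapower. The full subcategory of $\C$ on its essential image is a
model of $\T$.
\end{proof}

\section{Compactly generated categories}\label{sec-compact}

In this section $\U$ is a compactly generated triangulated category and $\T$ is
its subcategory of compact objects. No model of $\U$ is assumed. If $P$ is a
compact generator, we write $\pi_kX=\U(\Sigma^kP,X)$, and we call $X$
\emph{bounded} if $\pi_kX=0$ for all but finitely many $k$.

\begin{theorem}\label{thm-morita}
Let $P$ be a compact generator of $\U$ such that $\pi_*P$ is countable and
vanishes in negative degrees. Suppose that $\U(X,P)=0$ for every bounded $X$.
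Then $\T$ is equivalent, as a triangulated category, to the homotopy category
of perfect modules over a ring spectrum $R$ with $\pi_*R\cong\pi_*P$.

The hypothesis on bounded objects holds if $\pi_*P$ contains an infinite regular
sequence of central homogeneous elements of positive degree.
\end{theorem}

The hypothesis is modeled on the theorem of Margolis~\cite{Mar} and
Lin~\cite{Lin} that there are no essential maps from $H\mathbb F_p$ to a finite
spectrum. We use it to find a subcategory of $\U$ which satisfies the
Orthogonality Axiom.

Assume from now on that $\T$ is countable. Call $X\in\U$ \emph{countable} if
$\U(F,X)$ is countable for all $F\in\T$. The compac objects over such an $X$
form a countable filtered category, so $X$ is the homotopy colimit of a
sequence in $\T$. Let ${}^\perp\T$ be the class of objects with no nonzero maps
to objects of $\T$. A tower of countable abelian groups with $\lim^1=0$ is
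Mittag-Leffler~\cite{Gr}. So the Milnor sequence gives the following fact.
\begin{equation}\label{eq-Gray}
\parbox{0.85\textwidth}{If $N=\hocolim N_s$ lies in ${}^\perp\T$, with
$N_s\in\T$, then the tower $\T(N_s,F)$ is pro-zero for every $F\in\T$.}
\end{equation}

Say that a map $F\to F'$ \emph{kills} $X$ if $\U(F',X)\to\U(F,X)$ is zero. Call
$X$ \emph{thin} if for all $F,Z\in\T$ there is an exact triangle
$B\to F\to F'\to\Sigma B$ in $\T$ such that $\T(Z,B)=0$ and $F\to F'$ kills $X$.

\begin{proposition}\label{prop-thin}
If $\T$ is countable and every compact object is thin, then $\T$ has a model.
\end{proposition}

\begin{proof}
The thin objects form a triangulated subcategory. Indeed, given an extension
$X'\to X\to X''$, choose $F\to F'$ killing $X'$ and then $F'\to F''$ killing
$X''$. The composite kills $X$, and its fiber is an extension of the two fibers.
The countable objects and the class ${}^\perp\T*\T$ also form triangulated
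subcategories. Let $\G$ be the intersection of these three. It contains $\T$,
so by Theorem~\ref{thm-orth} it is enough to check the Orthogonality Axiom for
$X,Y\in\G$.

Write $X=\hocolim X_s$. Choose a triangle $N\to Y\to Y_0\to\Sigma N$ with
$N\in{}^\perp\T$ and $Y_0\in\T$, and write $N=\hocolim N_s$. Enumerate the
objects of $\T$ as $T_s$ and the pairs of objects as $(F_s,Z_s)$, for $s\geq0$.
We construct compact objects $0=A_0\to A_1\to\cdots$, compatible maps
$A_s\to X_s$, and compact objects $Q_s$, starting from $Q_{-1}=Y_0$.

At stage $s$, choose $F_s\to F_s'$ which kills $A_s$ and whose fiber receives no
nonzero map from $Z_s$. By~\eqref{eq-Gray}, choose $t\geq s$ such that
$\Sigma^kN_s\to\Sigma^kN_t$ kills $A_s$ for $k=0,1$. Put
\[
Q_s=Q_{s-1}\oplus F_s'\oplus N_t\oplus\Sigma N_t .
\]
Let $K$ be a cone of $A_s\to X_s$. Choose a triangle $B\to K\to K'\to\Sigma B$
in $\T$ with $\T(Q_s,B)=0$, such that $K\to K'$ kills the thin object
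$\bigoplus_{|k|\leq s}\Sigma^k(Y\oplus T_0\oplus\dots\oplus T_s)$. The
octahedral axiom factors $A_s\to X_s$ as $A_s\to A_{s+1}\to X_s$, with cones $B$
and $K'$. Compose the second map with $X_s\to X_{s+1}$.

Let $A=\hocolim A_s$, and complete the induced map of telescopes to a triangle
$A\to X\to U\to\Sigma A$. Let $Y'$ be a shift of $Y$ or an object of $\T$. For
large $s$ the map $K\to K'$ kills $Y'$ and $\Sigma Y'$. Hence
$\U(X_s,Y')\to\U(A_{s+1},Y')$ is injective, and every map $A_s\to Y'$ which
extends to $A_{s+1}$ extends to $X_s$. So the map of towers
$\U(X_s,Y')\to\U(A_s,Y')$ is a pro-isomorphism, and $\U(X,Y')\cong\U(A,Y')$ by
the Milnor sequences. Thus $\U(U,Y)=0$ and $U\in{}^\perp\T$.

Since $Q_s$ is a summand of every later $Q_r$, each map $Q_s\to A$ lifts to
$A_s$. This has three consequences. First, $\U(Y_0,A)=0$, because $A_0=0$.
Second, the towers $\U(\Sigma^kN_s,A)$ are pro-zero for $k=0,1$, so that
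$\U(N,A)=0$. These two give $\U(Y,A)=0$. Third, $F_s\to F_s'$ kills $A$, so $A$
is thin. Since $A$ is countable and $U\in{}^\perp\T$, both $A$ and $U$ lie in
$\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-morita}]
The category $\T$ is the thick subcategory generated by $P$, so it is countable.
Let $F,Z\in\T$, and choose $n$ with $\T(Z,\Sigma^kP)=0$ for $k\geq n$. Form
$F=U_0\to U_1\to\cdots$ by coning off one map $\Sigma^kP\to U_s$ with $k\geq n$
at a time, so that every such map eventually becomes zero. The fiber of
$F\to U_s$ receives no nonzero map from $Z$. The object $\hocolim U_s$ is
bounded, so it lies in ${}^\perp\T$. By~\eqref{eq-Gray}, any given compact
object is killed by $F\to U_s$ for large $s$. Hence the compact objects are
thin, and $\T$ has a model. This model is generated by $P$ as a thick
subcategory and is idempotent complete. So it is the category of perfect modules
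over the endomorphism ring spectrum of $P$, by~\cite{SS} or~\cite[7.1.2.1]{HA}.

For the last statement put $\Lambda=\pi_*P$ and
$\Lambda_j=\Lambda/(x_1,\dots,x_j)$, where $x_1,x_2,\dots$ is the regular
sequence. Let $L$ be a module concentrated in one degree. Then $x_{j+1}$ acts by
zero on $\Ext^*_\Lambda(L,\Lambda_j)$. So $\Hom_\Lambda(L,\Lambda_j)=0$, and
$\Ext^i_\Lambda(L,\Lambda_j)$ is a quotient of a shift of
$\Ext^{i-1}_\Lambda(L,\Lambda_{j+1})$. By induction all of these groups vanish.
Therefore $\Ext^*_\Lambda(\pi_*X,\Lambda)=0$ for bounded $X$.

Choose triangles $P_i\to X^i\to X^{i+1}\to\Sigma P_i$ with $X^0=X$, where $P_i$
is a sum of shifts of $P$ and $\pi_*P_i\to\pi_*X^i$ is onto. Write $H$ for the
graded functor $\U(-,\Sigma^*P)$. The complex $HP_0\to HP_1\to\cdots$ computes
the vanishing $\Ext$ groups. The restriction to $P_i$ of any $x\in HX^i$ is a
cocycle, hence a coboundary. So $x$ extends to $X^{i+1}$ after it is changed by
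an element which vanishes on $X^{i-1}$; for $i=0$ no change is needed. Thus the
images of the maps $HX^{i+1}\to HX^i$ form a tower of surjections beginning with
$HX$. Its limit is zero because $\hocolim X^i=0$. Hence $HX=0$.
\end{proof}

\section{Rigid cell diagrams}\label{sec-rigid}

In this section we finish the proof of Theorem~\ref{thm-orth}. All cell diagrams
are finite and exact, with values in a triangulated category $\Ss$ which
satisfies the Orthogonality Axiom.

Write $X\perp_rY$ if $\Ss(X,\Sigma^kY)=0$ for $|k|\leq r$. This relation is
preserved by extensions in either variable, and passing to a cone lowers $r$ by
at most one. Call $g\colon X\to X'$ a \emph{$(G,r)$-equivalence} if
$\Ss(X',\Sigma^kG)\to\Ss(X,\Sigma^kG)$ is bijective for $|k|\leq r$. These maps
have the two out of three property. We use two forms of the five lemma. If two
maps in a morphism of triangles are $(G,r)$-equivalences, then the third is a
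$(G,r-1)$-equivalence. If $g$ is a $(G\oplus G',r)$-equivalence, then it is a
$(G'',r-1)$-equivalence for any cone $G''$ of a map $G\to G'$.

For a cell diagram $W$, the \emph{layer} $W_e$ is a cone of
$W(\partial e)\to W(\bar e)$. The cone of $W(A)\to W(B)$ is an iterated
extension of the layers $W_e$ with $e\in B\smallsetminus A$. Let $|W|$ be the
direct sum of all the values and layers of $W$. A morphism of cell diagrams is a
$(G,r)$-equivalence if each of its components is. The Mayer--Vietoris triangles
give the following observation.
\begin{equation}\label{eq-last}
\parbox{0.85\textwidth}{Let $e$ be a maximal cell. A morphism which is a
$(G,r)$-equivalence on $\bar e$ and on the subcomplexes not containing $e$ is a
$(G,r-1)$-equivalence.}
\end{equation}

\begin{definition}
A pair $(W,W')$ of cell diagrams on $J$ is \emph{orthogonal} if
$W_e\perp_1W'_d$ whenever $d\not\leq e$. A diagram $W$ is \emph{rigid} if
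$(W,W)$ is orthogonal. For $t\geq1$, it is \emph{$(G,t)$-deep} if
$W_e\perp_tW_d$ whenever $d\not\leq e$, and $G\perp_tW_d$ for all $d$. A cell
diagram $M$ is \emph{admissible} if there is an $(|M|,2)$-equivalence $W\to M$
with $W$ rigid.
\end{definition}

The diagram on the empty poset is admissible.

\begin{proposition}\label{prop-admissible}
Any attaching datum can be attached to an admissible cell diagram so that the
result is admissible.
\end{proposition}

We need four lemmas. The first is the only place where the axiom is used.

\begin{lemma}\label{lem-factor}
Given $G$ and $t$, every map $X\to X'$ factors as $X\to Z\to X'$, where the cone
$V$ of the first map satisfies $G\perp_tV$ and the second map is a
$(G,t)$-equivalence.
\end{lemma}

\begin{proof}
Let $Q$ be a cone of the given map. Applying the axiom to $Q$ and
$\bigoplus_{|k|\leq t+1}\Sigma^kG$ gives a triangle $V\to Q\to U\to\Sigma V$
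with $G\perp_{t+1}V$ and $U\perp_{t+1}G$. Let $Z$ be a fiber of $X'\to Q\to U$
and use the octahedral axiom.
\end{proof}

\begin{lemma}\label{lem-maps}
Let $(W,W')$ be an orthogonal pair on $J$. For subcomplexes $A\subset B$, the map
$\Ss(W(A),W'(B))\to\Ss(W(A),W'(J))$ is bijective. Every map $W(J)\to W'(J)$
extends uniquely to a morphism $W\to W'$.
\end{lemma}

\begin{proof}
If $e\in A$ and $d\notin B$ then $d\not\leq e$. So $W(A)\perp_1Q$ for the cone
$Q$ of $W'(B)\to W'(J)$, which gives the bijection. Hence the given map extends
uniquely to a natural transformation $g$. By TR3, the maps $g_A\oplus g_B$ and
$g_{A\cup B}$ extend to a morphism of Mayer--Vietoris triangles. Its remaining
component $W(A\cap B)\to W'(A\cap B)$ has the same composite to $W'(J)$ as
$g_{A\cap B}$, and so equals $g_{A\cap B}$. Thus $g$ commutes with $\delta$.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $W$ be $(G,t)$-deep on $J$, with $t\geq2$. Let $B$ be a subcomplex, and
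consider maps
\[
W(B)\xrightarrow{\ j\ }Z\xrightarrow{\ z\ }X ,
\]
where $X$ is a summand of $G$ and $z$ is a $(|W|,t)$-equivalence. Suppose that
the cone $V$ of $j$ satisfies $G\perp_{t-1}V$, and $W_d\perp_{t-1}V$ for all
$d\in J$. Then $(B,j)$ can be attached to $W$ so that the result is
$(G,t-1)$-deep.
\end{lemma}

\begin{proof}
For $d\in J$ we have $X\perp_tW_d$, and so $Z\perp_tW_d$. If $d\notin B$ then
also $W(B)\perp_tW_d$, and so $V\perp_{t-1}W_d$. Let $J^+=J\cup\{e\}$ with
$\partial e=B$. Put $V_e=V$, and $V_d=W_d$ for $d\in J$. Then
$V_c\perp_{t-1}V_d$ whenever $d\not\leq c$ in $J^+$. So it only remains to
construct the extended diagram, which will have the $V_d$ as its layers.

For $S\subset J^+$ let $\ang S$ be the closure of $0$ and the $V_d$ with
$d\in S$ under extensions. For a subcomplex $A$ we have
$\ang A\perp_1\ang{J^+\smallsetminus A}$. In particular, every triangle
exhibiting an object of $\ang{J^+\smallsetminus A}*\ang A$ splits. It follows
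that for subcomplexes $A\subset A'$ the class
$\ang A*\ang{A'\smallsetminus A}$ is closed under extensions, and so equals
$\ang{A'}$.

Let $\Omega\in\ang{J^+}$ be a homotopy pushout of $W(J)\leftarrow W(B)\to Z$. An
\emph{$A$-truncation} is a map $W^+(A)\to\Omega$ with source in $\ang A$ and
cone in $\ang{J^+\smallsetminus A}$. Truncations exist by the last paragraph.
They induce bijections on $\Ss(Q,-)$ for $Q\in\ang A$. So they are unique up to
unique isomorphism over $\Omega$, and they form a functor $W^+$ on $\Sub(J^+)$.
The composites $W(A)\to W(J)\to\Omega$ for $A\subset J$ are truncations, and
$Z\to\Omega$ is an $\bar e$-truncation. With these choices $W^+$ extends $W$,
and $W^+(B)\to W^+(\bar e)$ is $j$. For $A\subset A'$, a decomposition of
$W^+(A')$ in $\ang A*\ang{A'\smallsetminus A}$ yields an $A$-truncation. So the
cone of $W^+(A)\to W^+(A')$ lies in $\ang{A'\smallsetminus A}$.

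Let $A_1$ and $A_2$ be subcomplexes with intersection $A_0$ and union $A$. Let
$P$ be a homotopy pushout of $W^+(A_1)\leftarrow W^+(A_0)\to W^+(A_2)$, and let
$p\colon P\to W^+(A)$ be a map compatible with the two legs. The cones of
$W^+(A_1)\to P$ and $W^+(A_1)\to W^+(A)$ both lie in
$\ang{A\smallsetminus A_1}$. By the octahedral axiom and symmetry, the cone of
$p$ lies in both of the classes
\[
\ang{A\smallsetminus A_1}*\Sigma\ang{A\smallsetminus A_1}
\qquad\text{and}\qquad
\ang{A\smallsetminus A_2}*\Sigma\ang{A\smallsetminus A_2}.
\]
Since $A\smallsetminus A_2\subset A_1$, there are no nonzero maps from the second
class to the first. So $p$ is an isomorphism, and this gives a map $\delta$
making the Mayer--Vietoris triangle exact.

Finally, consider an inclusion of pairs $(A_1,A_2)\subset(A_1',A_2')$. By TR3,
some map $W^+(A_0)\to W^+(A_0')$ completes the other two structure maps to a
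morphism of triangles. It is a map over $\Omega$, so it is the structure map.
Thus $\delta$ is natural. The case of equal pairs shows that $\delta$ is unique,
so on $J$ it agrees with the given one.
\end{proof}

The next lemma says that the rigid diagram witnessing admissibility can be
improved so as to take account of any further object.

\begin{lemma}\label{lem-improve}
Let $M$ be admissible, let $G$ be an object with $|M|$ as a summand, and let
$s\geq2$. Then there is a $(G,s)$-equivalence $W''\to M$ such that $W''$ is
$(G,s)$-deep.
\end{lemma}

\begin{proof}
Let $\eps\colon W\to M$ witness admissibility. Choose subcomplexes
$\emptyset=J_0\subset\dots\subset J_n=J$, each obtained from the last by adding
one cell. We construct morphisms $W\leftarrow W'\to W''$ by two inductions over
the $J_i$. In each inductive step, $e$ is the cell of $J_i\smallsetminus J_{i-1}$
and $B=\partial e$.

\emph{Step 1.} Put $G_1=G\oplus|W|$. We construct on $J_i$ a diagram $W'$ which
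is $(G_1,s+2n-i)$-deep, with a $(G_1,s+2n-i)$-equivalence $g\colon W'\to W$.
Suppose this is done on $J_{i-1}$, and put $t=s+2n-i+1$. Apply
Lemma~\ref{lem-factor}, for $G_1\oplus|W'|$ and $t$, to factor
$W'(B)\to W(B)\to W(\bar e)$ through $z\colon Z\to W(\bar e)$. By
Lemma~\ref{lem-extend}, $W'$ extends to a $(G_1,t-1)$-deep diagram on $J_i$ with
$W'(\bar e)=Z$.

For each $c\in J_i$, the maps $g$ and $z$ give by TR3 a $(G_1,t-1)$-equivalence
$W'_c\to W_c$. Since $W$ is rigid and its layers are summands of $G_1$, the pair
$(W',W)$ is orthogonal on $J_i$. The weak pushout property gives a map
$W'(J_i)\to W(J_i)$ compatible with $g$ and $z$. By Lemma~\ref{lem-maps} it
extends to a morphism, which agrees with $g$ and $z$. This morphism is a
$(G_1,t-1)$-equivalence by~\eqref{eq-last}.

We end with a $(G,s+n)$-deep diagram $W'$ on $J$ and an $(|M|,2)$-equivalence
$\eps'=\eps g\colon W'\to M$.

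\emph{Step 2.} Put $G_2=G\oplus|W'|$, where $W'$ is taken on all of $J$. We
construct on $J_i$ a factorization of $\eps'$ as
\[
W'\xrightarrow{\ h\ }W''\xrightarrow{\ \eps''\ }M
\]
such that $W''$ is $(G,s+n-i)$-deep, $\eps''$ is a $(G_2,s+n-i)$-equivalence,
and $W'_c\perp_1W''_d$ for all $c\in J$ and $d\in J_i$ with $d\not\leq c$. The
case $i=n$ proves the lemma.

Suppose this is done on $J_{i-1}$, and put $t=s+n-i+1$. Let $P$ be a homotopy
pushout of $W''(B)\leftarrow W'(B)\to W'(\bar e)$. The maps $\eps''$ and $\eps'$
give a map $P\to M(\bar e)$. Apply Lemma~\ref{lem-factor}, for $G_2\oplus|W''|$
and $t$, to factor it through $z\colon Z\to M(\bar e)$. Let $V_0$ be the cone of
$P\to Z$. The cone $V$ of $W''(B)\to Z$ lies in a triangle
\[
W'_e\to V\to V_0\to\Sigma W'_e .
\]
It follows that $G\perp_tV$, and that $W'_c\perp_1V$ whenever $e\not\leq c$. Now
$|M|\perp_tW'_e$, and $\eps''$ is a $(W'_e,t)$-equivalence. So
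$W''(A)\perp_tW'_e$ for all subcomplexes $A\subset J_{i-1}$. Hence
$W''_d\perp_{t-1}W'_e$, and therefore $W''_d\perp_{t-1}V$, for all
$d\in J_{i-1}$. By Lemma~\ref{lem-extend}, $W''$ extends to a $(G,t-1)$-deep
diagram on $J_i$ with $W''(\bar e)=Z$. The pair $(W',W'')$ is orthogonal on
$J_i$. As in Step 1, the old $h$ and the map $W'(\bar e)\to P\to Z$ extend to a
morphism $h$ on $J_i$.

On $\bar e$ and on the subcomplexes of $J_{i-1}$, the map $h$ is an
$(|M|,2)$-equivalence by the two out of three property. So $h$ is an
$(|M|,1)$-equivalence by~\eqref{eq-last}. Hence each $\eps'_A$ factors uniquely
as $\eps''_Ah_A$. These maps agree with the old $\eps''$ and with $z$. They are
natural and commute with $\delta$, since this can be checked after composing
with $h$. By~\eqref{eq-last} again, $\eps''$ is a $(G_2,t-1)$-equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-admissible}]
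Let $M$ be admissible on $J$, and let $f\colon M(B)\to Y$ be an attaching datum.
Put $G=|M|\oplus Y$. By Lemma~\ref{lem-improve} there is a $(G,6)$-equivalence
$\eps\colon W\to M$ with $W$ a $(G,6)$-deep diagram. Apply
Lemma~\ref{lem-factor}, for $G\oplus|W|$ and $6$, to factor $f\eps_B$ through
$z\colon Z\to Y$. By Lemma~\ref{lem-extend}, $W$ extends to a rigid diagram on
$J\cup\{e\}$ with $\partial e=B$ and $W(\bar e)=Z$.

Put $M(\bar e)=Y$ and $\eps_{\bar e}=z$. For the other subcomplexes
$A\cup\{e\}$, with $B\subset A\subset J$, let $M(A\cup\{e\})$ be a homotopy
pushout of $M(A)\leftarrow M(B)\to Y$, and choose $\eps_{A\cup\{e\}}$ by TR3.
Every $\eps_A$ is now a $(G,5)$-equivalence, and hence an
$(M(A'),4)$-equivalence for every subcomplex $A'$ of $J\cup\{e\}$. So the
structure maps and the maps $\delta$ of $W$ descend uniquely along $\eps$ to the
objects $M(A)$. By uniqueness they form a functor and a natural transformation,
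they agree with the given ones on $J$, and $M(B)\to M(\bar e)$ is $f$.

To check exactness, let $A_1,A_2$ have intersection $A_0$ and union $A$, and let
$P$ be a homotopy pushout of $M(A_1)\leftarrow M(A_0)\to M(A_2)$. By TR3 there is
a morphism from the Mayer--Vietoris triangle of $W$ to the triangle defining
$P$, given by $\eps$ on the first two terms and by some $\pi\colon W(A)\to P$ on
the third. Both $\pi$ and $\eps_A$ are $(|M|\oplus P,2)$-equivalences, where
$|M|$ now refers to the extended functor. So there is a unique isomorphism
$M(A)\cong P$ under $W(A)$. It commutes with the other maps of the two
triangles, as one checks after composing with $\eps$. Thus the extended $M$ is
an exact cell diagram, and $\eps$ shows that it is admissible.
\end{proof}

\section{The model of a saturated cell diagram}\label{sec-model}

In this section we finish the proof of Theorem~\ref{thm-main}. Fix a saturated
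cell diagram $M$ on $J$ in $\cH$. Write $A\preceq B$, and call $A\subset B$ a
\emph{weak equivalence}, if $M(A)\to M(B)$ is an isomorphism. Weak equivalences
have the two out of three property. By Definition~\ref{def-cell}(3), if
$A\cap B\preceq A$ then $B\preceq A\cup B$; we call this \emph{cobase change}.
Let $\gamma\colon\Sub(J)\to\C$ be the $\infty$-categorical localization at the
weak equivalences. Then $M$ induces a functor $h\C\to\cH$.

\begin{proposition}\label{prop-model}
The $\infty$-category $\C$ has finite colimits, and $h\C\to\cH$ is an
equivalence. If $\cH$ is triangulated and $M$ is exact, then $\C$ is stable and
the equivalence is exact.
\end{proposition}

The first lemma moves subcomplexes into general position.

\begin{lemma}\label{lem-position}
Let $A\subset D$ be subcomplexes. There are maps $u$ and $v$ from
$\{B\mid A\subset B\subset D\}$ to $\Sub(J)$, preserving inclusions and weak
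equivalences, such that
\[
B\preceq uB\succeq vB,\qquad uB\cap D=B,\qquad vB\cap D=A .
\]
\end{lemma}

\begin{proof}
For each $e\in D\smallsetminus A$ we choose cells $e'$ and $e''$ outside $D$, all
distinct, and put
\[
vB=A\cup\{e'\mid e\in B\smallsetminus A\},\qquad
uB=B\cup vB\cup\{e''\mid e\in B\smallsetminus A\}.
\]
These maps preserve unions and intersections. We treat the cells $e$ in an order
compatible with that of $J$. We prove along the way that $uB$ and $vB$ are
subcomplexes with $B\preceq uB\succeq vB$ whenever all cells of
$B\smallsetminus A$ have been treated. It then follows that $u$ and $v$ preserve
weak equivalences.

Let $e$ be the next cell. Put $P=A\cup\partial e$, $Q=P\cup\{e\}$ and
$R=uP\cup Q$. Then $Q\preceq R$ by cobase change. Let $e'$ realize the datum
$M(vP)\to M(R)$. This gives an isomorphism $\varphi\colon M(vQ)\to M(R)$ under
$M(vP)$. Since $R\cap vQ=vP$, there is a map $M(R\cup vQ)\to M(R)$ which
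restricts to the identity and to $\varphi$. Let $e''$ realize this map. Then
$R\preceq uQ\succeq vQ$. Also $vQ\preceq uP\cup vQ$ by cobase change, so that
$uP\cup vQ\preceq uQ$.

If $B$ contains $e$ and no later cell, put $B_0=B\smallsetminus\{e\}$. Then
\[
B\preceq uB_0\cup Q\preceq uB
\qquad\text{and}\qquad
vB\preceq uB_0\cup vQ\preceq uB ,
\]
by cobase change from $B_0\preceq uB_0$, $R\preceq uQ$, $vB_0\preceq uB_0$ and
$uP\cup vQ\preceq uQ$, respectively.
\end{proof}

Let $N(A)$ be the set of subcomplexes containing $A$, ordered by $\preceq$. We
identify posets with their nerves. For $A\subset A'$ define the following
posets, with the orders induced by $\preceq$:
\begin{align*}
G(A,A')&=\{B\in N(A)\mid B\cap A'=A\},\\
E(A,A')&=\{(B,B')\in G(A,A')\times N(A')\mid B\preceq B'\}.
\end{align*}
Let $p\colon E(A,A')\to G(A,A')$ be the projection, with fiber $E_B$ over $B$.

\begin{lemma}\label{lem-fibers}
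Let $A\subset A'$ be subcomplexes.
\begin{enumerate}
\item The inclusion $N(A')\to N(A)$ is weakly homotopy equivalent to $p$,
naturally for inclusions $A\subset A_1$, $A'\subset A_1'$ with $A_1\cap A'=A$
and $A_1\subset A_1'$.
\item If $A\preceq A'$, then $N(A')\to N(A)$ is a weak homotopy equivalence.
\item The homotopy fiber of $N(A')\to N(A)$ over $B\in G(A,A')$ is $E_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$ and $E$ for the two posets, and let
$E^0=\{(B,B')\in G\times N(A)\mid B\preceq B'\}$. The projections give a natural
commutative diagram
\[
\begin{CD}
N(A') @<<< E @= E\\
@VVV @VVV @VV{p}V\\
N(A) @<{q}<< E^0 @>>> G.
\end{CD}
\]
The map $E^0\to G$ has the left adjoint $B\mapsto(B,B)$. For $C\in N(A)$ consider
the comma poset $C/q=\{(B,B')\in E^0\mid C\preceq B'\}$. Given a finite subset of
it, apply Lemma~\ref{lem-position} to $A\subset D$, where $D$ contains $A'$, $C$
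and all subcomplexes which occur in this subset. The zigzag
\[
(B,B')\preceq(uB,uB')\succeq(vB,uB')\preceq(vB',uB')\succeq(vC,uC)
\]
lies in $C/q$ and is natural in $(B,B')$. It contracts the finite subset to the
point $(vC,uC)$. So $C/q$ is weakly contractible. If $C\in N(A')$, then $C/q$ is
also the comma poset of $E\to N(A')$. Now (1) follows from Quillen's
Theorem~A~\cite{Q}.

If $A\preceq A'$, then $B\preceq B\cup A'$ for $B\in G$ by cobase change. So $p$
has the left adjoint $B\mapsto(B,B\cup A')$, which proves (2).

In general $p$ is a Grothendieck fibration, and $E_B$ is the union of those
components of $N(B\cup A')$ on which $B\subset B'$ is a weak equivalence. If
$B_1\preceq B_2$ in $G$, then $B_1\cup A'\preceq B_2\cup A'$ by cobase change.
The base change $E_{B_2}\to E_{B_1}$ is the restriction of
$N(B_2\cup A')\to N(B_1\cup A')$ to the preimage of $E_{B_1}$. It is therefore a
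weak homotopy equivalence by (2). Quillen's Theorem~B gives (3).
\end{proof}

\begin{lemma}\label{lem-mapping}
The space $\map_\C(\gamma A,\gamma B)$ is the homotopy fiber of
$N(A)\to N(\emptyset)$ over $B$, naturally in $A$. The object $\gamma\emptyset$
is initial, and $\gamma(A_1\cup A_2)$ is the pushout of
$\gamma A_1\leftarrow\gamma(A_1\cap A_2)\to\gamma A_2$.
\end{lemma}

\begin{proof}
The presheaf of spaces $A\mapsto N(A)$ on $\Sub(J)$ is the colimit, over
$B\in N(\emptyset)$, of the presheaves represented by $B$. It inverts weak
equivalences by Lemma~\ref{lem-fibers}(2). So it agrees with the restriction of
its left Kan extension along $\gamma$. That is, we have a natural equivalence
\[
N(A)\simeq\colim_{B\in N(\emptyset)}\map_\C(\gamma A,\gamma B)
\]
over $N(\emptyset)$. All maps in the diagram on the right are equivalences. Its
value at $B$ is therefore the homotopy fiber of its colimit over $B$, by the
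theorem of Puppe~\cite{Pu} in the form~\cite[4.4]{RSS}. This proves the first
statement and shows that $\gamma\emptyset$ is initial.

Put $A_0=A_1\cap A_2$ and $A=A_1\cup A_2$. Then $G(A_2,A)\subset G(A_0,A_1)$, and
the fibrations $E(A_2,A)$ and $E(A_0,A_1)$ have the same fiber over each
$B\in G(A_2,A)$. By Lemma~\ref{lem-fibers}, the square formed by $N(A)$,
$N(A_1)$, $N(A_2)$ and $N(A_0)$ is homotopy cartesian. Taking homotopy fibers
over the points of $N(\emptyset)$ gives the last statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-model}]
Realizing the map $M(\emptyset)\to Y$ shows that $h\C\to\cH$ is essentially
surjective. To compare maps from $A$ to $B$, we may assume by
Lemma~\ref{lem-position} that $A$ and $B$ are disjoint. Then
Lemmas~\ref{lem-fibers} and~\ref{lem-mapping} identify
$\map_\C(\gamma A,\gamma B)$ with
\[
E_B=\{B'\supset A\cup B\mid B\preceq B'\},
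\]
where $B'$ corresponds to the zigzag $A\subset B'\succeq B$. Given
$f\colon M(A)\to M(B)$, let $e$ realize $(f,1)\colon M(A\cup B)\to M(B)$. Then
$\bar e\in E_B$ induces $f$, so the functor is full.

Suppose that $B',B''\in E_B$ induce the same map. By Lemma~\ref{lem-position}
for $A\cup B\subset B'\cup B''$, we can move $B''$ within its component so that
$B'\cap B''=A\cup B$. The isomorphisms $M(B')\to M(B)$ and $M(B'')\to M(B)$ agree
on the coproduct $M(A\cup B)$. So they extend to a map $M(B'\cup B'')\to M(B)$.
If $e$ realizes this map, then $\bar e$ is an upper bound for $B'$ and $B''$ in
$E_B$. So the functor is faithful.

A span in $\C$ is determined up to equivalence by its image in $h\C$. Realizing
its two legs by distinct cells $e_1,e_2$ with the same boundary, we see that it
is equivalent to the image of
$\bar e_1\supset\bar e_1\cap\bar e_2\subset\bar e_2$. By
Lemma~\ref{lem-mapping}, $\C$ has pushouts and an initial object, and hence
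finite colimits.

Now suppose that $\cH$ is triangulated and $M$ is exact, and identify $h\C$ with
$\cH$. The object $\gamma\emptyset$ is terminal in $h\C$. So for each $X$ and $n$
there is just one homotopy class of maps $S^n\otimes X\to\gamma\emptyset$, where
the tensor is unpointed. Thus $\map_\C(X,\gamma\emptyset)$ is contractible and
$\C$ is pointed. Write $\Sigma_\C$ for its suspension. A pair $(A_1,A_2)$ with
intersection $A_0$ and union $A$ now has two natural boundary maps,
\[
\delta\colon M(A)\to\Sigma M(A_0)
\qquad\text{and}\qquad
\delta^\C\colon M(A)\to\Sigma_\C M(A_0).
\]
Call the pair \emph{null} if $M(A_1)=0=M(A_2)$. In that case both maps are
isomorphisms, and we put $\theta=\delta(\delta^\C)^{-1}$. The maps $\theta$ are
natural for inclusions of null pairs. Every pair is contained in a null pair
with the same intersection: add to $A_i$ a new cell realizing $M(A_i)\to0$.

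Let $(A_1,A_2)$ and $(A_1',A_2')$ be null pairs with $A_0\subset A_0'$. Choose a
null pair $(B_1,B_2)$ by adding two new cells to $A_0$, outside all of these
subcomplexes. The pair $(A_1\cup B_1,A_2\cup B_2)$ has intersection $A_0$, and
$(A_1'\cup B_1,A_2'\cup B_2)$ has intersection $A_0'$. Enlarging both to null
pairs shows that $\theta$ for $(A_1,A_2)$ equals $\theta$ for $(B_1,B_2)$, and
that the latter is compatible with $\theta$ for $(A_1',A_2')$. So $\theta$
depends only on $A_0$ and is natural on $\Sub(J)$. It is then natural on the
localization $h\C$ as well, and it gives an isomorphism $\Sigma_\C\cong\Sigma$.
Enlarging an arbitrary pair to a null one shows that $\delta=\theta\delta^\C$
for all pairs.

In particular $\Sigma_\C$ is an equivalence of $h\C$. Every object is therefore a
suspension, so all mapping spaces are loop spaces, and $\Sigma_\C$ induces
isomorphisms on their homotopy groups. Hence $\Sigma_\C$ is an equivalence of
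$\C$, and $\C$ is stable by~\cite[1.4.2.27]{HA}. Each cofiber sequence of $\C$ is
equivalent to the one given by a pair with $M(A_2)=0$. Under $\theta$, its
triangle becomes the Mayer--Vietoris triangle of that pair, which is exact in
$\cH$. So the equivalence $h\C\to\cH$ is exact.
\end{proof}

\end{document}
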